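\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amscd}

\title[cone groups are isomorphic]{The Griffiths cone groups are isomorphic: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Red}{\operatorname{Red}}
\newcommand{\Fine}{\operatorname{Fine}}
\newcommand{\GS}{\mathbb{G}\mathbb{S}}
\newcommand{\HA}{\mathbb{H}\mathbb{A}}
\newcommand{\Ea}{\mathbb{E}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\res}{\upharpoonright}

\begin{document}

\keywords{fundamental group, Griffiths space, harmonic archipelago, infinite word, pushout}
\subjclass[2020]{Primary 20A15, 55Q52; Secondary 03E75, 20E06, 20F34}

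\begin{abstract}
A short proof is given of Corson's theorem that the $\kappa$-fold Griffiths cones, $2 \leq \kappa \leq 2^{\aleph_0}$, all have the same fundamental group. The main point is that adjoining an arbitrary infinite word, along with its subwords, to a subword-closed subgroup amounts to forming a single pushout of groups. The same argument shows that this fundamental group is that of the harmonic archipelago.
\end{abstract}

\maketitle

\begin{section}{Introduction}

Griffiths \cite{G1} observed that two cones over the Hawaiian earring, joined at the wild points of their bases, form a space $\GS_2$ which is not simply connected. For a cardinal $\kappa$ let $\GS_{\kappa}$ be the metric wedge of $\kappa$ such cones. Corson \cite{Cor1} discovered that over a wide range the fundamental group does not detect the number of cones. The purpose of this paper is to give a simpler proof of his theorem.

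\begin{bigtheorem}\label{cones}
For every cardinal $\kappa$ with $2 \leq \kappa \leq 2^{\aleph_0}$, the groups $\pi_1(\GS_{\kappa})$ and $\pi_1(\GS_2)$ are isomorphic.
\end{bigtheorem}

The harmonic archipelago $\HA$ of Bogley and Sieradski \cite{BS} is covered by the same argument. We therefore also recover the following conjecture of Cannon and Conner, which Corson proved in the first arXiv version of \cite{Cor1} and in \cite{Cor3}.

\begin{bigtheorem}\label{archipelago}
There is an isomorphism $\pi_1(\HA) \simeq \pi_1(\GS_2)$.
\end{bigtheorem}

The proofs in \cite{Cor1} and \cite{Cor3}, and that of a related theorem on archipelago groups in \cite{Cor2}, construct a collection of pairs of infinite words. Each pair carries a partial order isomorphism, and the collection is subject to a coherence condition on all pairs of subintervals. It is enlarged by one construction for concatenations of type $\omega$ and by another for those of type $\mathbb{Q}$. A transfinite recursion through the countable ordinals then reduces an arbitrary word to these two cases.

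Here the induction keeps track only of an abstract isomorphism of groups, and an arbitrary word is added in one step. We cut the word into known pieces by an explicit rule, and show that the enlarged group is a pushout determined by the values of the pieces and the pattern in which they occur. The partial order isomorphisms, the coherence condition, the division into order types and the inner recursion all disappear.

Several ingredients are inherited. The outer back-and-forth argument of length $2^{\aleph_0}$ is Corson's. So are the ideas of surrounding words with recognizable markers and of choosing the markers by a cardinality argument \cite{Cor1}. Subgroups closed under subwords go back to Eda \cite{E2}. The computation in Lemma \ref{gluing} has counterparts in \cite[Lemma 15]{CHM} and \cite{Cor1}, and condition (P2) below is analogous to recognizability for substitutions in symbolic dynamics \cite{Mo}. No result of \cite{Cor1, Cor2, Cor3} is used. For Theorem \ref{cones} we quote only the normal form for infinite words and the van Kampen theorems for open covers and for shrinking wedges.

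Section \ref{groups} describes the fundamental groups in terms of words. Theorem \ref{cones} is proved in Section \ref{proofA}, and Theorem \ref{archipelago} is deduced in Section \ref{proofB}.

\end{section}

\begin{section}{Words and the cone groups}\label{groups}

An \emph{alphabet} is a set $A$ with a \emph{level} function $\ell: A \rightarrow \omega$. The \emph{letters} are the elements of $A$ and their formal inverses, with $\ell(a^{-1}) = \ell(a)$. A \emph{word} is a function $W$ from a totally ordered set $\overline{W}$ to the letters such that $\ell \circ W$ is finite-to-one. In particular $\overline{W}$ is countable. We write $h: W \equiv U$ if $h: \overline{W} \rightarrow \overline{U}$ is an order isomorphism with $U \circ h = W$, and we regard such words as equal. The empty word is $E$. Concatenation, finite or infinite, has its usual meaning, and $W^{-1}$ is obtained by reversing the order and inverting each letter. An \emph{interval} is any convex subset of an ordered set. An interval $I \subseteq \overline{W}$ \emph{reads} the \emph{subword} $W \res I$.

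Let $p_N(W)$ be the element of the free group on $A$ obtained by deleting from $W$ all letters of level above $N$. We identify it with a freely reduced finite word. Write $W \sim U$ if $p_N(W) = p_N(U)$ for all $N$. A word is \emph{reduced} if it has no nonempty subword $V$ with $V \sim E$. The following normal form theorem is standard \cite[Theorem 1.4, Corollary 1.7]{E1}, \cite[Theorem 3.9]{CC}. (Finitely many of our words involve only finitely many letters of each level, so it is a statement about the usual Hawaiian earring group.)

\begin{lemma}\label{normalform}
For each word $W$ there is a unique reduced word $\Red(W) \sim W$, and it is obtained from $W$ by deleting letters. If $W$ and $U$ are reduced then one can write $W \equiv W_0V$ and $U \equiv V^{-1}U_1$ with $W_0U_1$ reduced.
\end{lemma}

Thus the reduced words form a group $\Red_A$ under the product $\Red(WU)$. If $W$ and $U$ are reduced, $W$ has a last letter, $U$ has a first letter, and these are not mutually inverse, then $WU$ is reduced. Since free groups are torsion-free, no nonempty reduced word is its own inverse. We will need one more elementary fact.

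\begin{lemma}\label{rigid}
Let $D$ be totally ordered and $\rho: D \rightarrow \omega$ be finite-to-one. Let $h$ be an order isomorphism between two initial intervals of $D$, or between two terminal intervals, which preserves $\rho$. Then $h$ is the identity.
\end{lemma}

\begin{proof}
Count each fiber of $\rho$ from the common end of the intervals. Then $h$ sends the $k$-th point of a fiber to the $k$-th point of that fiber.
\end{proof}

\begin{definition}
A \emph{colored alphabet} is an alphabet $A$ whose elements are assigned colors so that each level $k \in \omega$ contains two elements $b_k, c_k$ of different colors. A letter has the same color as its inverse. A reduced word is \emph{pure} if all its letters have the same color. Let $\Co_A$ be the quotient of $\Red_A$ by the normal closure of the pure words.
\end{definition}

Let $\Ea \subseteq \mathbb{R}^2 \times \{0\}$ be the Hawaiian earring, with circles indexed by $\omega$ and meeting at the origin. Its cone is the union of the segments from $\Ea$ to $(0, 0, 1)$. The space $\GS_{\kappa}$ consists of copies $\Gamma_{\alpha}$, $\alpha < \kappa$, of this cone with their origins identified to a point $o$. The distance between points $x, y$ of different cones is $d(x, o) + d(o, y)$. For $\kappa \geq 2$ let $A_{\kappa} = \{a_{\alpha, n} \mid \alpha < \kappa, n \in \omega\}$, where $a_{\alpha, n}$ has color $\alpha$ and level $n$. The next description is known \cite{Cor1}, and we include a brief proof.

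\begin{proposition}\label{topology}
For every cardinal $\kappa \geq 2$ we have $\pi_1(\GS_{\kappa}, o) \simeq \Co_{A_{\kappa}}$.
\end{proposition}

\begin{proof}
We use the theorem of Griffiths \cite{G2} and Morgan--Morrison \cite{MM}, in the form \cite[Theorem A.1]{E1}. Suppose the spaces $\Sigma_n$, $n \in \omega$, are first countable and locally simply connected at their base points. Then the retractions embed the fundamental group of their shrinking wedge in $\varprojlim_N \ast_{n \leq N} \pi_1(\Sigma_n)$. The image consists of the elements represented by infinite words having finitely many entries from each $\pi_1(\Sigma_n)$.

Let $\Ea_{\alpha}$ be the base of $\Gamma_{\alpha}$ and let $\Sigma_n$ be the union of the $n$-th circles of all the $\Ea_{\alpha}$. The group $\pi_1(\Sigma_n)$ is free on generators $a_{\alpha, n}$, $\alpha < \kappa$, and $\Sigma = \bigcup_{\alpha} \Ea_{\alpha}$ is the shrinking wedge of the $\Sigma_n$. Hence $\pi_1(\Sigma) \simeq \Red_{A_{\kappa}}$. By the same theorem the image of $\pi_1(\Ea_{\alpha})$ is the group of pure words of color $\alpha$.

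Let $O$ be the open set obtained from $\GS_{\kappa}$ by removing the tips of the cones. Sliding down the segments is a deformation retraction of $O$ onto $\Sigma$; it is continuous at $o$ because the same homotopy is used in every cone. The open set $O_{\alpha} = O \cup \Gamma_{\alpha}$ is the union of $O$ and the contractible open set $\Gamma_{\alpha} \setminus \Ea_{\alpha}$, which meet in a copy of $\Ea_{\alpha} \times (0, 1)$. By van Kampen's theorem, $\pi_1(O_{\alpha})$ is $\pi_1(\Sigma)$ modulo the normal closure of $\pi_1(\Ea_{\alpha})$. The sets $O_{\alpha}$ cover $\GS_{\kappa}$, and any two or more of them intersect in $O$. Van Kampen's theorem for arbitrary open covers \cite[Theorem 1.20]{Ha} now gives the result.
\end{proof}

\end{section}

\begin{section}{Theorem \ref{cones}}\label{proofA}

By Proposition \ref{topology} it is enough to prove the following.

\begin{theorem}\label{main}
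If $A$ and $A'$ are colored alphabets of cardinality at most $2^{\aleph_0}$ then $\Co_A \simeq \Co_{A'}$.
\end{theorem}

The isomorphism is built up on subgroups closed under subwords, which are introduced in subsection \ref{finesub}. In subsection \ref{parsesub} we express a new word $W$ as $\sigma(w)$, where $w$ is a pattern and $\sigma$ substitutes known words for its letters. In subsection \ref{pushoutsub} we show that the effect of adjoining $W$ depends only on $w$ and on the group elements which those known words represent. In subsection \ref{realizesub} we realize the same data over the other alphabet. Subsection \ref{finishsub} contains the back-and-forth argument.

\begin{subsection}{Fine subgroups}\label{finesub}

Fix a colored alphabet $A$.

\begin{lemma}\label{gluing}
Let $L \subseteq \Red_A$ be nonempty and closed under subwords and inverses.
\begin{enumerate}[(i)]
\item The subgroup $\langle L \rangle$ consists of those reduced words which are finite concatenations of elements of $L$. In particular it is closed under subwords.
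\item Let $f$ be a function from $L$ to a group such that $f(V^{-1}) = f(V)^{-1}$ for $V \in L$, and $f(VV') = f(V)f(V')$ whenever the concatenation $VV'$ is in $L$. Then $f$ extends to a homomorphism on $\langle L \rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set described in (i) is closed under subwords and inverses, and hence under products by Lemma \ref{normalform}. This gives (i).

For (ii), put $f(V_1 \cdots V_k) = f(V_1) \cdots f(V_k)$ for each reduced concatenation of elements of $L$. This is well defined because two such decompositions of a word have a common refinement. The extension still respects inverses and reduced concatenations. So, in the notation of Lemma \ref{normalform},
\[
f(W)f(U) = f(W_0)f(V)f(V)^{-1}f(U_1) = f(W_0U_1) = f(\Red(WU)). \qedhere
\]
\end{proof}

Call a subgroup $S \leq \Red_A$ \emph{fine} if it is closed under subwords and contains every pure word. In particular it contains every letter. For $\mathcal{Z} \subseteq \Red_A$ let $\Fine(\mathcal{Z})$ be the smallest fine subgroup including $\mathcal{Z}$. By Lemma \ref{gluing} its elements are the reduced finite concatenations of pure words and subwords of elements of $\mathcal{Z}^{\pm 1}$. A fine subgroup is \emph{small} if it equals $\Fine(\mathcal{Z})$ for some $\mathcal{Z}$ with $|\mathcal{Z}| < 2^{\aleph_0}$. We write $S[W]$ for $\Fine(S \cup \{W\})$.

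For fine $S$ let $\Co(S)$ be the quotient of $S$ by the normal closure \emph{in $S$} of the pure words, and let $[[V]]$ denote the class of $V \in S$. An inclusion $S \subseteq S'$ of fine subgroups induces a natural map $\Co(S) \rightarrow \Co(S')$. We will not need to know that this map is injective.

\begin{lemma}\label{highlevel}
Let $S$ be fine and $N \in \omega$. Each element of $\Co(S)$ is represented by a word in $S$ whose letters all have level at least $N$.
\end{lemma}

\begin{proof}
Write a representative as $V_0a_1V_1 \cdots a_kV_k$, where the $a_i$ are its letters of level below $N$. Each $V_i$ is in $S$ and each $a_i$ is pure, so $\Red(V_0 \cdots V_k)$ is as required.
\end{proof}

\end{subsection}

\begin{subsection}{Parsings}\label{parsesub}

\begin{definition}
Let $S$ be fine and $W \in \Red_A$. A \emph{parsing of $W$ over $S$} is a partition of $\overline{W}$ into nonempty intervals, called \emph{blocks}, such that for all intervals $I, J \subseteq \overline{W}$:
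\begin{enumerate}
\item[(P1)] $W \res I \in S$ if and only if $I$ meets only finitely many blocks;
\item[(P2)] every $h: W \res I \equiv (W \res J)^{\pm 1}$ maps all but finitely many of the blocks contained in $I$ onto blocks.
\end{enumerate}
\end{definition}

Condition (P2) says that the partition respects the self-similarities of $W$ up to a finite error. We achieve this by cutting $W$ according to a rule which involves no choices.

\begin{proposition}\label{parse}
Every $W \in \Red_A$ has a parsing over every fine subgroup $S$.
\end{proposition}

\begin{proof}
Declare two points of $\overline{W}$ equivalent if the closed interval between them reads a word in $S$. Since $S$ is fine, this is an equivalence relation whose classes are intervals. The level of a point will mean the level of its letter. Call a point $i$ of a class $K$ a \emph{right record} if the interval $K_{\geq i} = \{j \in K \mid j \geq i\}$ reads a word not in $S$ and contains no point of lower level than $i$. Define \emph{left records} symmetrically. We note two facts, which have mirror images for left records.
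\begin{enumerate}[(a)]
\item Either every $K_{\geq j}$, $j \in K$, reads a word in $S$, or none does. In the first case $K$ has no right records. In the second they are cofinal in $K$, since a point of least level in $K_{\geq j}$ is one.
\item For $j \in K$, only finitely many right records of $K$ lie below $j$, since their levels are at most that of $j$.
\end{enumerate}
Let each record, left or right, be a block by itself. Let the other blocks be the maximal intervals which lie within a class and contain no record.

We check (P1). Let $i$ be a point of a block $B$ in the class $K$. By (a), either $K_{\geq i}$ reads a word in $S$, or $B_{\geq i} \subseteq [i, j]$ for a right record $j \in K$. In both cases $B_{\geq i}$ reads a word in $S$. By symmetry so does $B_{\leq i}$, and hence so does $B$. Therefore an interval meeting finitely many blocks reads a word in $S$.

Conversely, suppose that $I \neq \emptyset$ reads a word in $S$. Then $I$ lies in a class $K$. If $I$ is cofinal in $K$ then $K$ has no right records by (a). Otherwise $I$ contains only finitely many right records by (b). The same holds for left records, so $I$ meets only finitely many blocks.

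For (P2), let $I$ be any interval and apply the construction to the word $W \res I$. Its classes are the nonempty sets $K \cap I$. If $K \cap I$ is cofinal in $K$, then $W$ and $W \res I$ have the same right records in $K \cap I$. At most one class $K$ meeting $I$ fails this condition. In that set $K \cap I$ the word $W \res I$ has no right records, and $W$ has finitely many by (b). The same holds for left records. Thus the blocks of $W \res I$ and the blocks of $W$ contained in $I$ are the same, with finitely many exceptions. The construction is invariant under $\equiv$ and under inversion. So any $h: W \res I \equiv (W \res J)^{\pm 1}$ carries the blocks of $W \res I$ to those of $W \res J$, and (P2) follows.
\end{proof}

Let $X = \{x_n\}_{n \in \omega}$ be the alphabet with $\ell(x_n) = n$. A \emph{pattern} is a word $w \in \Red_X$ in which $x_n$ or $x_n^{-1}$ occurs for every $n$. A \emph{substitution} $\sigma$ assigns to each $x_n$ a nonempty word $\sigma(x_n) \in \Red_A$, so that the words $\sigma(x_n)^{\pm 1}$ are pairwise distinct and each level occurs in only finitely many of them. For a word $u$ over $X$ let $\sigma(u)$ be the word obtained by replacing each $x_n^{\pm 1}$ with $\sigma(x_n)^{\pm 1}$.

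For each $N$ and all large $M$, the element $p_N(\sigma(u))$ is the image of $p_M(u)$ under the homomorphism $x_n \mapsto p_N(\sigma(x_n))$. So $\sigma$ respects $\sim$ and induces a homomorphism $\Red_X \rightarrow \Red_A$. We say that $\sigma(w)$ is \emph{parsed over $S$} if it is reduced and the intervals which replace the individual letters of $w$ form a parsing over $S$.

\begin{lemma}\label{pattern}
If $S$ is fine and $W \in \Red_A \setminus S$, then there are a pattern $w$ and a substitution $\sigma$ such that $W \equiv \sigma(w)$ is parsed over $S$.
\end{lemma}

\begin{proof}
Take a parsing of $W$. It has infinitely many blocks by (P1), and each level occurs in only finitely many of them. List the words read by the blocks as $\sigma(x_0), \sigma(x_1), \ldots$, without repetition up to inversion. None is its own inverse, so $\sigma$ is a substitution, and $W \equiv \sigma(w)$ for a word $w$ whose domain is the set of blocks. A nonempty subword $u \sim E$ of $w$ would give a nonempty subword $\sigma(u) \sim E$ of $W$. Hence $w$ is reduced.
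\end{proof}

\end{subsection}

\begin{subsection}{Adjoining a word}\label{pushoutsub}

Let $F$ be the free group on $X$. For a pattern $w$ let $F_w$ be the subgroup of $\Red_X$ generated by the subwords of $w$, so that $F \leq F_w$.

\begin{proposition}\label{pushout}
Let $w$ be a pattern, and suppose that $W \equiv \sigma(w)$ is parsed over the fine subgroup $S$. Then the following square, whose vertical maps are induced by $\sigma$, is a pushout of groups.
\[
\begin{CD}
F @>>> F_w\\
@VVV @VVV\\
\Co(S) @>>> \Co(S[W])
\end{CD}
\]
\end{proposition}

\begin{proof}
Let $f: S \rightarrow H$ be a homomorphism which kills the pure words, and let $g: F_w \rightarrow H$ be a homomorphism with $g(x_n) = f(\sigma(x_n))$ for all $n$. We must show that $f$ has a unique extension to $S[W]$ sending $\sigma(u)$ to $g(u)$ for each subword $u$ of $w$. Such an extension descends to $\Co(S[W])$, as all pure words lie in $S$. Uniqueness is clear, because $S$ and the words $\sigma(u)$ generate $S[W]$.

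Call an interval $I \subseteq \overline{W}$ \emph{simple} if it lies in one block or is a union of blocks. In the first case put $\mu(I) = f(W \res I)$. In the second put $\mu(I) = g(u)$, where $u$ is the corresponding subword of $w$. The two rules agree on a whole block. Any interval $I$ can be divided into at most three simple intervals, and we let $\mu(I)$ be the ordered product of the values of $\mu$ over any division of $I$ into finitely many simple intervals. This is well defined: two divisions have a common refinement into simple intervals, and subdividing a simple interval does not change the product. Thus $\mu$ is multiplicative on adjacent intervals.

By (P1), an interval reading a word in $S$ can be divided into finitely many intervals each lying in a block. Therefore
\begin{equation}\label{onS}
\mu(I) = f(W \res I) \quad \text{whenever } W \res I \in S.
\end{equation}
Next we claim that, for $e = \pm 1$,
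\begin{equation}\label{invariant}
\mu(I) = \mu(J)^e \quad \text{whenever there is } h: W \res I \equiv (W \res J)^e.
\end{equation}
By (P2) we may divide $I$ into finitely many intervals $K$, each of which either lies in one block or is a union of blocks which $h$ maps onto blocks. In the first case $\mu(K) = \mu(h(K))^e$ by \eqref{onS}. In the second case $K$ and $h(K)$ correspond to subwords $u$ and $v$ of $w$. We have $u \equiv v^e$ because the words $\sigma(x_n)^{\pm 1}$ are distinct, and so again $\mu(K) = \mu(h(K))^e$. Multiplying gives \eqref{invariant}.

Let $L$ consist of $S$ and the subwords of $W^{\pm 1}$. By \eqref{onS} and \eqref{invariant}, the rule $(W \res I)^e \mapsto \mu(I)^e$ gives a well-defined extension of $f$ to $L$. It satisfies the hypothesis of Lemma \ref{gluing} (ii), so it extends to a homomorphism on $\langle L \rangle = S[W]$.
\end{proof}

\end{subsection}

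\begin{subsection}{Realizing a pattern}\label{realizesub}

\begin{proposition}\label{realize}
Let $T$ be a small fine subgroup, $w$ a pattern, and $t_0, t_1, \ldots$ any elements of $\Co(T)$. Then there is a substitution $\tau$ such that $\tau(w)$ is parsed over $T$ and $[[\tau(x_n)]] = t_n$ for all $n$.
\end{proposition}

\begin{proof}
By Lemma \ref{highlevel} choose $Y_n \in T$ representing $t_n$ whose letters all have level at least $2^{n+1}$. For a real number $r \in [1, 2)$ put
\[
\tau_r(x_n) = U_n \equiv b_k Y_n c_k, \qquad \text{where } k = \lfloor 2^n r \rfloor .
\]
Call the first and last letters of $U_n^{\pm 1}$ its \emph{markers}. Their level $k$ satisfies $2^n \leq k < 2^{n+1}$. Hence neither they nor their inverses occur in $Y_n$, or in $U_m$ for $m > n$. It follows that $U_n$ is reduced and that $\tau_r$ is a substitution. Also $U_n \in T$ and $[[U_n]] = t_n$. By the blocks of $\tau_r(w)$ we mean the intervals which replace the letters of $w$.

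\medskip

\noindent \textbf{Step 1. For every $r$ the word $\tau_r(w)$ is reduced.}
The last letter of $U_n^e$ is inverse to the first letter of $U_m^{e'}$ only when $m = n$ and $e' = -e$. Since $w$ is reduced, an interval which meets finitely many blocks therefore reads a reduced word. Any other interval reads a word $P\tau_r(u)Q$, where $u$ is an infinite subword of $w$, the word $P$ is a proper terminal subword of some $U_n^{\pm 1}$, and $Q$ is a proper initial subword of some $U_m^{\pm 1}$. Here $P$ and $Q$ may be empty. We show that $P\tau_r(u)Q \not\sim E$.

Choose $N$ such that $p_N(u)$ has length at least $2$. This is possible, since otherwise $u$ would be $\sim$ to a word of length at most $1$, contrary to Lemma \ref{normalform}. Let $p = p_M$ with $M = 2^{N+1} - 1$. Then $p(U_n)$ is trivial for $n > N$, and it begins and ends with the markers of $U_n$ for $n \leq N$. So $p(\tau_r(u))$ is a product $R_1 \cdots R_q$, without cancellation, of $q \geq 2$ words of the form $p(U_n)^{\pm 1}$ with $n \leq N$.

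Suppose that some cancellation occurs between $p(P)$ and $R_1$, where $P$ is a proper terminal subword of $U_n^e$. Then $p(P)$ ends with the last marker of $U_n^e$, which forces $R_1 = p(U_n)^{-e}$. The last letter of $R_1$ is then inverse to the first marker of $U_n^e$, and that marker does not occur in $P$. Thus $p(P)$ never cancels the last letter of $R_1$. Symmetrically, $p(Q)$ never cancels the first letter of $R_q$. Hence $p(P\tau_r(u)Q)$ is nontrivial.

\medskip

\noindent \textbf{Step 2. For some $r$ the word $\tau_r(w)$ satisfies (P1).}
Each block reads a word in $T$, so only the ``only if'' part of (P1) is in question. The words $\tau_r(w)$ differ only in their markers. They have a common countable domain $D$ and the same blocks, and the finite-to-one function
\[
\rho(i) = \lfloor \log_2 \ell(\tau_r(w)(i)) \rfloor \qquad (i \in D)
\]
does not depend on $r$. Write $T = \Fine(\mathcal{Z})$ with $\mathcal{Z} = \mathcal{Z}^{-1}$ and $|\mathcal{Z}| < 2^{\aleph_0}$.

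Suppose that for every $r$ some interval $I_r \subseteq D$ meets infinitely many blocks and reads in $\tau_r(w)$ a word of $T$. By Lemma \ref{gluing} we may shrink $I_r$, keeping these properties, so that this word is pure or is a subword of some $Z_r \in \mathcal{Z}$. It is not pure, because $I_r$ contains a block and the markers of a block have different colors. By cutting $I_r$ at a point we may also assume that it has a least or a greatest element $i_r$. Fix an occurrence of the word in $Z_r$, and let $j_r \in \overline{Z_r}$ be the point corresponding to $i_r$.

There are fewer than $2^{\aleph_0}$ possible triples $(Z_r, i_r, j_r)$. So there are $r \neq s$ with the same triple and with $i_r = i_s$ at the same end of $I_r$ and of $I_s$, say the lower end. The two occurrences in $Z_r$ start at the same point. After possibly exchanging $r$ and $s$, we get
\[
h: \tau_r(w) \res I_r \equiv \tau_s(w) \res J
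\]
for an initial interval $J$ of $I_s$. The map $h$ preserves $\rho$, so it is the identity by Lemma \ref{rigid} applied to $D_{\geq i_r}$. Thus $\tau_r(w)$ and $\tau_s(w)$ agree on infinitely many blocks. This is impossible, since $\lfloor 2^n r \rfloor \neq \lfloor 2^n s \rfloor$ for all large $n$.

Fix an $r$ for which (P1) holds, and put $\tau = \tau_r$ and $U \equiv \tau(w)$.

\medskip

\noindent \textbf{Step 3. The word $U$ satisfies (P2).}
We first show that any interval $C \subseteq D$ which reads some $U_n^{\pm 1}$ lies in a block. Let $B$ be the block containing the first point of $C$, and say that $B$ reads $U_m^{\pm 1}$. The first letter of $U \res C$ is a marker of $U_n^{\pm 1}$, so $m \leq n$. If $m < n$ then the last letter of $U \res B$ does not occur in $U \res C$, and so $C \subseteq B$. If $m = n$ then the first letter of $U \res C$, which is $b_k$ or $c_k^{-1}$, can occur in $B$ only at its first point. So $B$ and $C$ start at the same point and read the same word, and $B = C$ by Lemma \ref{rigid}.

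Now let $h: U \res I \equiv (U \res J)^{\pm 1}$ and let $B \subseteq I$ be a block. We have just seen that $h(B)$ lies in a block $B'$. If $B' \subseteq J$ then $h^{-1}(B')$ also lies in a block, which must be $B$, and hence $h(B) = B'$. At most two blocks $B'$ meet $J$ without lying in it. For each of these, $h^{-1}(B' \cap J)$ reads a word in $T$, so by (P1) it contains only finitely many blocks. This proves (P2).
\end{proof}

\end{subsection}

\begin{subsection}{The back-and-forth argument}\label{finishsub}

Let $A$ and $A'$ be colored alphabets. Suppose that $S \subseteq S'$ are fine subgroups of $\Red_A$ and $T \subseteq T'$ are fine subgroups of $\Red_{A'}$. We say that an isomorphism $\Co(S') \rightarrow \Co(T')$ \emph{extends} an isomorphism $\Co(S) \rightarrow \Co(T)$ if the two commute with the natural maps.

\begin{proposition}\label{extend}
Let $S \leq \Red_A$ and $T \leq \Red_{A'}$ be fine, with $T$ small, and let $\phi: \Co(S) \rightarrow \Co(T)$ be any isomorphism. For each $W \in \Red_A$ there is $U \in \Red_{A'}$ such that $\phi$ extends to an isomorphism $\Co(S[W]) \rightarrow \Co(T[U])$.
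\end{proposition}

\begin{proof}
If $W \in S$ take $U \equiv E$. Otherwise write $W \equiv \sigma(w)$ as in Lemma \ref{pattern}. Apply Proposition \ref{realize} to $T$, $w$ and $t_n = \phi([[\sigma(x_n)]])$, and put $U \equiv \tau(w)$. By Proposition \ref{pushout}, the groups $\Co(S[W])$ and $\Co(T[U])$ are the pushouts of
\[
\Co(S) \longleftarrow F \longrightarrow F_w \qquad \text{and} \qquad \Co(T) \longleftarrow F \longrightarrow F_w .
\]
The map $\phi$, together with the identity maps of $F$ and $F_w$, is an isomorphism between these diagrams.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every word can be given a domain contained in $\mathbb{Q}$, so there are at most $(2^{\aleph_0})^{\aleph_0} = 2^{\aleph_0}$ words over either alphabet. List $\Red_A$ as $\{W_{\xi}\}_{\xi < 2^{\aleph_0}}$ and $\Red_{A'}$ as $\{W'_{\xi}\}_{\xi < 2^{\aleph_0}}$, allowing repetitions. We construct increasing chains of fine subgroups $S_{\xi} \leq \Red_A$ and $T_{\xi} \leq \Red_{A'}$, for $\xi \leq 2^{\aleph_0}$, and isomorphisms $\phi_{\xi}: \Co(S_{\xi}) \rightarrow \Co(T_{\xi})$, each extending the earlier ones.

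Let $S_0$ and $T_0$ be the subgroups generated by the pure words. The groups $\Co(S_0)$ and $\Co(T_0)$ are trivial, which gives $\phi_0$. To pass from $\xi$ to $\xi + 1$, apply Proposition \ref{extend} to $\phi_{\xi}$ and $W_{\xi}$, and then apply it to the inverse of the resulting isomorphism and $W'_{\xi}$. At a limit ordinal take unions. For the union $S$ of a chain of fine subgroups, $\Co(S)$ is the direct limit of the groups along the chain, since each element of $S$ and each finite product of conjugates of pure words already appears at some stage. So the earlier isomorphisms induce one at the limit.

Each successor step adjoins two words on each side. Hence $S_{\xi}$ and $T_{\xi}$ are small for all $\xi < 2^{\aleph_0}$, as Proposition \ref{extend} requires. At stage $2^{\aleph_0}$ the two subgroups are $\Red_A$ and $\Red_{A'}$, and we have an isomorphism $\Co_A \rightarrow \Co_{A'}$.
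\end{proof}

\begin{proof}[Proof of Theorem \ref{cones}]
If $2 \leq \kappa \leq 2^{\aleph_0}$ then $A_{\kappa}$ is a colored alphabet of cardinality at most $2^{\aleph_0}$. Proposition \ref{topology} and Theorem \ref{main} give
\[
\pi_1(\GS_{\kappa}) \simeq \Co_{A_{\kappa}} \simeq \Co_{A_2} \simeq \pi_1(\GS_2). \qedhere
\]
\end{proof}

\end{subsection}

\end{section}

\begin{section}{Theorem \ref{archipelago}}\label{proofB}

We use the standard description of $\pi_1(\HA)$ as the group of reduced words in letters $e_n^{\pm 1}$, $n \in \omega$, each occurring finitely often, modulo the normal closure of the $e_n$ \cite[Theorem 5 and Proposition 13]{CHM}. This description comes from van Kampen's theorem. It does not depend on the isomorphism theorem of \cite{CHM}, whose proof contains an error (see \cite{Cor3}).

\begin{proof}[Proof of Theorem \ref{archipelago}]
Let $A = \{e_n\}_{n \in \omega}$, and give $e_n$ color $n$ and level $\lfloor n/2 \rfloor$. This is a countable colored alphabet. The group $\Red_A$ is the group of reduced words just described, and the pure words are the powers of single letters. Hence $\pi_1(\HA) \simeq \Co_A$. By Theorem \ref{main} and Proposition \ref{topology} we have $\Co_A \simeq \Co_{A_2} \simeq \pi_1(\GS_2)$.
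\end{proof}

\end{section}

\end{document}
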